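\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\area}{\mathrm{area}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\sub}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}

\title{Affine-Invariant Distance-Sensitive Point Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a planar subdivision with $n$ edges in which each face $P_i$ has a query probability $\gamma_i$. For connected subdivisions, Aronov, de Berg, Eppstein, Roeloffzen, and Speckmann locate a point $p\in P_i$ in time $O(\min(\log n,1+\log\frac{\area(P_i)}{\gamma_i\Delta_p^2}))$, where $\Delta_p$ is the distance from $p$ to the boundary of $P_i$. We replace $\Delta_p^2$ by the area of the largest ellipse in $P_i$ centered at $p$. The resulting bound is never worse, can be constant where the earlier one is $\Theta(\log n)$, and is matched, in every subdivision and for all but a small fraction of the queries, by a lower bound for linear decision trees. The structure has linear size. It is built deterministically, in $O(n)$ time for connected subdivisions into simple polygons and in $O(n\log n)$ time for arbitrary ones, and the method extends to every fixed dimension.

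We also answer two questions of Aronov et al.\ on decompositions in which each point $p$ lies in a region of area $\Omega(\Delta_p^2)$. Every simple polygon has such a decomposition into $O(n)$ triangles with T-junctions, and every polygon, possibly with holes, has one into $O(n)$ convex quadrilaterals without T-junctions.
\end{abstract}

\section{Introduction}

Point location asks for a data structure that reports the face of a fixed subdivision $\sub$ containing a query point $p$. In the plane the worst case has long been understood: linear space suffices for $O(\log n)$ query time~\cite{kirk}. Much of the later work tries to answer easy queries faster than hard ones.

One line of research starts from a query distribution. If the faces have constant complexity, the expected query time can be made proportional to the entropy of the face probabilities~\cite{amm,iacono}. For faces of arbitrary complexity, Collette et al.~\cite{collette} match the expected cost of the best linear decision tree in connected subdivisions. Afshani, Barbay, and Chan~\cite{abc} and Bose et al.~\cite{odds} do so, up to a constant factor, in general subdivisions, and the odds-on trees of~\cite{odds} also apply in higher dimensions. Cheng and Lau~\cite{chenglau} give self-adjusting structures. These results for complex faces bound an average, and do not say which queries will be fast.

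Aronov, de Berg, Eppstein, Roeloffzen, and Speckmann~\cite{source} gave a guarantee for each individual query. Let $\gamma_i$ be the probability of the face $P_i$, and let $\Delta_p$ be the distance from $p\in P_i$ to $\bd P_i$. For a connected subdivision they build, in $O(n\log n)$ expected time, a linear-size structure with query time
\begin{equation}\label{eq:old}
O\left(\min\left(\log n,\;1+\log\frac{\area(P_i)}{\gamma_i\,\Delta_p^2}\right)\right).
\end{equation}
We know of no later improvement. Their method is to decompose each face so that the \emph{$\alpha$-distance property} holds: every region $R$ satisfies $\area(R)\ge\alpha\Delta_p^2$ for all $p\in R$. They achieve $\alpha=1/8$ with a linear number of triangles and convex quadrilaterals. This decomposition is not \emph{conforming}, that is, a corner of one region may lie inside a side of another. They prove that the size of a conforming triangulation with the property cannot be bounded in terms of $n$, and ask about non-conforming triangulations and about conforming quadrilaterals. In three dimensions they treat convex subdivisions without probabilities.

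The bound~\eqref{eq:old} is weak for thin faces. Take a regular $n$-gon with probability~$1$ and compress it vertically by a factor $n$. Then~\eqref{eq:old} is $\Theta(\log n)$ at every point, although the problem has become no harder. A change of coordinates repairs this example, but not one in which a face is thin in two different directions.

\paragraph{Problem definition}
Let $\sub$ be a polyhedral subdivision of $\R^d$, with $d$ fixed. Its faces are open sets, and its bounded faces $P_i$ have probabilities $\gamma_i$ that sum to~$1$. For $p\in P_i$, let $E_p$ be the supremum of the volumes of the ellipsoids centered at $p$ and contained in $P_i$. Define the \emph{weight} of $p$ as
\[
w_p=\frac{\gamma_i\,E_p}{\vol(P_i)},
\]
and let $w_p=0$ if $p$ is in no bounded face. Our goal is to locate every point $p$ in time
\begin{equation}\label{eq:new}
O\left(\min\left(\log n,\;1+\log\frac1{w_p}\right)\right)
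\end{equation}
on a real RAM. In the plane $E_p\ge\pi\Delta_p^2$, so~\eqref{eq:new} implies~\eqref{eq:old}. Weights are invariant under affine maps, and for the compressed $n$-gon the average of~\eqref{eq:new} is $O(1)$. In a convex face, $E_p$ is within a constant factor of the volume of the Macbeath region of $p$. Arya, da Fonseca, and Mount~\cite{afm} use these regions for approximate membership in a convex polytope. Our queries are exact, and our faces need not be convex.

\paragraph{Our results}
Our main result, Theorem~\ref{thm:main}, achieves~\eqref{eq:new} with $O(n)$ space for every planar subdivision, connected or not. The preprocessing is deterministic. It takes $O(n\log n)$ time in general, and $O(n)$ time for connected subdivisions into simple polygons. The structure is a filter of size $O(n^\eps)$ in front of a worst-case structure, and the filter works in every fixed dimension (Theorem~\ref{thm:filter}).

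We then show that little further improvement is possible. For every planar subdivision, every linear decision tree spends at least $\log_2(1/w_p)-3s-4$ comparisons on $p$, except on a set of queries of probability at most $2^{1-s}$ (Theorem~\ref{thm:lower}). Here queries are uniform within each face.

Finally we settle both planar decomposition questions of~\cite{source}. A simple polygon can be cut in $O(n\log n)$ time into $O(n)$ non-conforming triangles with the $(1/5)$-distance property (Theorem~\ref{thm:tri}). This removes the quadrilaterals from the decomposition theorem of~\cite{source} and improves its constant. A polygon with holes has a conforming mesh of $O(n)$ convex quadrilaterals with the $\alpha$-distance property, for an absolute constant $\alpha>0$ (Theorem~\ref{thm:quad}).

\section{Point location with empty ellipsoids}

Let $\mu$ be the probability measure with density $\gamma_i/\vol(P_i)$ on $P_i$. Then $w_p$ is the supremum of $\mu(E)$ over the ellipsoids $E$ centered at $p$ inside its face. We use three known results. All dimensions are constant and all algorithms are deterministic.

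\begin{itemize}
\item[(DL)] Given $h\ge2$ hyperplanes, one can partition $\R^d$ in $h^{O(1)}$ time into convex cells, each defined by $O(1)$ linear equations and inequalities, so that every cell lies in, or strictly on one side of, every hyperplane. The cell containing a query point can be found in $O(\log h)$ time (Dobkin and Lipton~\cite{dl}).
\item[(M)] Given $m$ points in $\R^D$ and $t\ge2$ with $t^D\le\sqrt m$, one can select in $O(m\log t)$ time $O(t^D)$ of them so that every simplex containing more than $m/t$ of the points contains a selected one. With $O(m)$ space and $O(m\log m)$ preprocessing, one can find a point in a query simplex, or decide that there is none, in $O(m^{1-1/D}\log^{O(1)}m)$ time (Matou\v{s}ek~\cite{mat}).
\item[(J)] Every convex body in $\R^d$ contains an ellipsoid whose dilation by a factor $d$ about its center contains the body (John~\cite{john}).
\end{itemize}

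\subsection{A filter in any dimension}

We assume that each bounded face is given as a union of interior-disjoint $d$-simplices, and the boundary of $\sub$ as a union of lower-dimensional simplices, with $n$ simplices in total. A \emph{filter} either reports the face containing a query point or gives up. The use of a small filter whose cells are tested by range searching follows Bose et al.~\cite{odds}. Trying structures of doubly exponentially increasing size is also a familiar device; see, for example,~\cite{workingset}. The guarantee for individual queries comes from the choice of cells, which we derive from $\eps$-nets~\cite{hw}.

Call a finite set an \emph{$r$-net} if it meets every closed parallelepiped $K$ that lies in a face and has $\mu(K)\ge1/r$. Let $c_d=(4\sqrt d)^d$.

\begin{lemma}\label{lem:surround}
If $N$ is an $r$-net and $w_p>c_d/r$, then $p$ is an interior point of a convex polytope that has its vertices in $N$ and is contained in the face of $p$.
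\end{lemma}
\begin{proof}
The face contains a closed ellipsoid $E$ centered at $p$ with $\mu(E)>c_d/r$. Choose affine coordinates in which $E$ is the ball of radius $2\sqrt d$ about the origin, so that its volume is at most $c_d$. For $\sigma\in\{-1,1\}^d$, the unit cube
\[
K_\sigma=\{x:1\le\sigma_jx_j\le2\text{ for all }j\}
\]
lies in $E$. As $\mu$ is uniform on $E$, we have $\mu(K_\sigma)>1/r$, so $K_\sigma$ contains a point $q_\sigma\in N$. Every nonzero linear functional is positive on the cube whose signs agree with its coefficients. Hence the origin is interior to the convex hull of the points $q_\sigma$. This hull lies in $E$.
\end{proof}

Fix a small constant $\eta>0$. The filter has one \emph{level} for each $r=2^{2^j}\le n^{2\eta}$, $j\ge0$. For this level we take an $r$-net of size $r^{O(1)}$ and apply (DL) to all hyperplanes spanned by its points. If the closure of a cell is contained in a bounded face, we label the cell with that face.

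\paragraph{Querying}
We locate $p$ in the levels in order of increasing $r$ and report the first label we find. If we find none, we give up.

\begin{lemma}\label{lem:query}
The filter spends at most the time~\eqref{eq:new} on a query $p$, and it gives up only if $w_p\le c_dn^{-\eta}$.
\end{lemma}
\begin{proof}
Consider a level with $r>c_d/w_p$. The facets of the polytope from Lemma~\ref{lem:surround} lie on hyperplanes of this level. So the closure of the cell of $p$ lies in the polytope, and the cell has a label. The last level visited therefore has $r\le(c_d/w_p)^2$, as well as $r\le n^{2\eta}$. A level costs $O(\log r)$ time, and these costs form a geometric series.

The highest level has $r>n^\eta$, which gives the second claim. If there are no levels, then $c_dn^{-\eta}>1$ and the claim is trivial.
\end{proof}

\paragraph{Preprocessing}
Placing a grid in each input simplex would produce too many points. Instead we regard each simplex as one point in a space of higher dimension, select a few simplices, and place grids only in those.

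\begin{lemma}\label{lem:net}
There is a constant $\beta>0$ with the following property. Let $\nu$ be a sum of uniform measures on at most $m$ given $d$-simplices, with total mass at most~$1$, and let $2\le r\le m^\beta$. In $O(m\log r)$ time we can compute a set of $r^{O(1)}$ points that meets every closed parallelepiped $K$ with $\nu(K)\ge1/r$.
\end{lemma}
\begin{proof}
Add simplices of mass zero until there are exactly $m$. Represent each simplex by an affine map $\phi$ from a standard simplex $\Sigma$ onto it. Let $Y$ be the multiset with $1+\lfloor ma\rfloor$ copies of the map of each simplex of mass $a$. Then $m\le|Y|\le2m$. If $\lambda$ is the uniform probability measure on $\Sigma$, then
\[
\sum_{\phi\in Y}\lambda(\phi^{-1}K)\ \ge\ m\,\nu(K)\ \ge\ m/r.
\]
The boundary of a convex subset of $\Sigma$ meets $O(\delta^{1-d})$ cubes of a grid of spacing $\delta$. So for a suitable $\delta=\Theta(1/r)$, the set $G$ of the $O(r^d)$ grid points in $\Sigma$ satisfies $|G\cap C|/|G|\ge\lambda(C)-1/(4r)$ for every convex $C\subseteq\Sigma$. Averaging over $G$, we find $g\in G$ such that $\phi(g)\in K$ for at least $m/r-2m/(4r)=m/(2r)$ elements $\phi\in Y$.

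View $Y$ as a point set in $\R^D$ with $D=d(d+1)+1$, using the coefficients of the maps and one more coordinate to distinguish copies. For fixed $g$ and $K$, the condition $\phi(g)\in K$ is an intersection of $2d$ halfspaces. Within a bounding box of $Y$ this is a union of $O(1)$ simplices, and one of them contains an $\Omega(1/r)$ fraction of $Y$. Apply (M) with $t$ a sufficiently large constant multiple of $r$, and output $\phi(g)$ for all selected $\phi$ and all $g\in G$. This set meets $K$. For small $\beta$, the hypothesis of (M) holds and the output has size $O(m)$.
\end{proof}

\begin{theorem}\label{thm:filter}
For every fixed $d$ and $\eps>0$ there is an $\eta>0$ such that the following holds. Given a subdivision of $\R^d$ described by $n$ simplices, and its face probabilities, we can build in $O(n\log n)$ deterministic time a filter of size $O(n^\eps)$ that spends at most the time~\eqref{eq:new} on any query $p$, and reports the face of $p$ whenever $w_p>c_dn^{-\eta}$.
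\end{theorem}
\begin{proof}
Lemma~\ref{lem:query} gives the query bound. By Lemma~\ref{lem:net}, the nets take $\sum_rO(n\log r)=O(n\log n)$ time. The structures (DL) take $n^{O(\eta)}$ time and space. It remains to find the labels.

A cell gets the label $P_i$ exactly when its closure meets no boundary simplex and an arbitrarily chosen point of the cell lies in a $d$-simplex of $P_i$. Both tests ask for an input simplex meeting a polyhedron of constant complexity. By quantifier elimination, such an intersection is expressed by a fixed Boolean combination of polynomial inequalities in the coordinates of the two objects. We use the standard linearization~\cite{yy}, mapping each input simplex to the vector of the monomials in its coordinates that occur. A test then becomes $O(1)$ simplex range queries in constant dimension. By (M), after $O(n\log n)$ preprocessing it takes $O(n^{1-\zeta})$ time, where $\zeta>0$ depends only on $d$. For small $\eta$, all tests together take $O(n)$ time.
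\end{proof}

If we answer the remaining queries by applying (DL) to hyperplanes that define the input simplices, we obtain~\eqref{eq:new} for all points, in any fixed dimension, with polynomial space. For convex subdivisions of $\R^3$ we may instead use the same $O(n\log n)$-space structure as in~\cite{source}, and the remaining queries then take $O(\log^2n)$ time. The octree of~\cite{source} reaches down to distance about $n^{-1/3}$ in the unit cube. Since $\eta$ is small, our filter need not cover that whole range, but the two can be queried in parallel.

\subsection{Planar subdivisions}

Suppose first that $\sub$ is connected and that its bounded faces are simple polygons. A worst-case optimal structure can then be built in $O(n)$ time~\cite{chazelle,kirk}. To build the filter equally fast, we use a theorem of Hershberger and Suri~\cite{hs}: a simple polygon has a Steiner triangulation, computable in linear time, in which every segment inside the polygon crosses $O(\log n)$ triangles, so that ray shooting takes $O(\log n)$ time. We show that most of these triangles can be ignored.

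\begin{lemma}\label{lem:linear}
For a connected planar subdivision whose bounded faces are simple polygons, the filter can be built in $O(n)$ deterministic time.
\end{lemma}
\begin{proof}
Triangulate all bounded faces in this way, and let $\kappa=O(\log n)$ bound the number of triangles crossed by a segment inside a face. Let $\nu$ be the restriction of $\mu$ to the $\lceil\sqrt n\,\rceil$ triangles of largest measure, or to all triangles if there are fewer. Every discarded triangle has measure at most $1/\sqrt n$.

Let $K$ be a parallelogram in a face with $\mu(K)\ge1/r$, and choose affine coordinates in which $K$ is the unit square. For a triangle $T$, let $a_T$ be the area of $K\cap T$, and let $x_T$ and $y_T$ be the lengths of its projections on the axes. Integrating the crossing bound over vertical and horizontal segments gives $\sum x_T\le\kappa$ and $\sum y_T\le\kappa$. Since $\sqrt{a_T}\le\sqrt{x_Ty_T}\le(x_T+y_T)/2$, we get $\sum\sqrt{a_T}\le\kappa$. A discarded triangle has $a_T=\mu(K\cap T)/\mu(K)\le r/\sqrt n$, so
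\[
\sum_{T\text{ discarded}}a_T\ \le\ \kappa\,r^{1/2}n^{-1/4}\ \le\ \frac12
\]
when $\eta\le1/8$ and $n$ exceeds a constant. Thus $\nu(K)\ge1/(2r)$. For small $\eta$, Lemma~\ref{lem:net} applies to $\nu$ and $2r$, and yields the nets for all levels in $O(\sqrt n\log n)$ time.

The faces are simply connected, so the closure of a bounded cell lies in a face if and only if its boundary does. We test this with one point location and $O(1)$ ray shots. Building and labeling the cells thus takes $n^{O(\eta)}\log n=O(n)$ time.
\end{proof}

An arbitrary planar subdivision can be triangulated, and preprocessed for worst-case optimal queries, in $O(n\log n)$ time. In both settings we consult the worst-case structure only when the filter gives up. Then $w_p\le c_2n^{-\eta}$, so that $\log n=O(1+\log(1/w_p))$. Together with Theorem~\ref{thm:filter} and Lemma~\ref{lem:linear}, this proves our main result.

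\begin{theorem}\label{thm:main}
Let $\sub$ be a planar polygonal subdivision with $n$ edges and face probabilities $\gamma_i$. There is a structure of size $O(n)$ that locates every point in $O(\log n)$ time, and every point $p\in P_i$ in time
\[
O\left(\min\left(\log n,\;1+\log\frac{\area(P_i)}{\gamma_i\,E_p}\right)\right),
\]
where $E_p$ is the area of the largest ellipse in $P_i$ centered at $p$. It can be built deterministically in $O(n\log n)$ time, and in $O(n)$ time if $\sub$ is connected and its bounded faces are simple polygons.
\end{theorem}

\subsection{A matching lower bound}

A \emph{linear decision tree} for $\sub$ is a binary tree that tests linear inequalities in $p$ and then reports the face containing $p$, or that $p$ is on the boundary. Any one point of a face can be given constant depth, so a lower bound must allow exceptions. The first step of the next proof is the usual argument for the competitive optimality of Shannon codes~\cite{cover}.

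\begin{theorem}\label{thm:lower}
Let $\sub$ be any subdivision of $\R^d$ with face probabilities, and let $t(p)$ be the number of tests that a linear decision tree for $\sub$ performs on $p$. For every $s>0$,
\[
t(p)\ \ge\ \log_2\frac1{w_p}-(d+1)s-2d\log_2d
\]
holds outside a set of $\mu$-measure at most $2^{1-s}$.
\end{theorem}
\begin{proof}
Identify each leaf with the convex set $L$ of points that reach it, and let $t_L$ be its depth. Since $\sum_L2^{-t_L}\le1$, the leaves with $\mu(L)<2^{-t_L-s}$ have total measure at most $2^{-s}$.

Any other leaf $L$ lies in a bounded face. By (J), its closure $\bar L$ contains an ellipsoid $E$, with center $z$, such that $\vol(E)\ge d^{-d}\vol(L)$. Let $\delta=2^{-s}/d$. If $p=(1-\delta)q+\delta z$ with $q\in L$, then the ellipsoid $(1-\delta)q+\delta E$ is centered at $p$ and lies in $\bar L$. Its interior lies in the face, so
\[
w_p\ \ge\ (\delta/d)^d\mu(L)\ \ge\ d^{-2d}\,2^{-t_L-(d+1)s}.
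\]
These points $p$ make up a fraction $(1-\delta)^d\ge1-2^{-s}$ of $L$. The other points of these leaves therefore have total measure at most $2^{-s}$.
\end{proof}

Integrating over $s$ shows that the mean of $\log_2(1/w_p)$ exceeds the mean of $t(p)$ by at most a constant. So the bound~\eqref{eq:new} for individual queries also implies asymptotically optimal expected query time under $\mu$, which~\eqref{eq:old} does not.

\section{Distance-sensitive decompositions}

We now turn to the $\alpha$-distance property. Throughout this section $P$ is a closed polygon with $n$ vertices, and $\Delta_p$ is the distance from $p$ to $\bd P$.

\subsection{Non-conforming triangles}

Let $P$ be simple, and rotate it so that no axis-parallel line contains two vertices. From~\cite{source} we take the idea of recursing on subpolygons cut off by two perpendicular segments, and of growing a square in their corner. The convex regions produced there may have a very short side between two long sides that run through the interior of $P$. A triangle on such a side can be too thin. We therefore remove only the following \emph{tiles}:
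\begin{itemize}
\item a \emph{wall triangle}, which has a side on $\bd P$ and an opposite angle of at least $\pi/2$;
\item a rectangle that touches $\bd P$ and has side ratio at most $2$;
\item a \emph{wide trapezoid}, which up to congruence has corners $(0,0)$, $(\ell,0)$, $(\ell,h_1)$, $(0,h_0)$ with $\min(h_0,h_1)\le2\ell$, and whose side from $(0,h_0)$ to $(\ell,h_1)$ lies on $\bd P$.
\end{itemize}

\begin{lemma}\label{lem:tiles}
Every tile splits into at most two triangles $T$ with $\area(T)\ge\Delta_p^2/5$ for all $p\in T$.
\end{lemma}
\begin{proof}
Let a wall triangle have base $\ell$ on $\bd P$ and height $h$. Then $h\le\ell/2$ and every point of the triangle projects onto the base, so $\Delta_p^2\le h^2\le\ell h/2$.

In a rectangle with sides $u\le v\le2u$ we have $\Delta_p^2\le u^2+v^2\le5uv/2$, so either diagonal will do.

In a wide trapezoid, assume $h_0\le h_1$ and cut from $(0,0)$ to $(\ell,h_1)$. In the upper triangle $\Delta_p\le h_0$, and its area is $\ell h_0/2\ge h_0^2/4$. In the lower triangle $\Delta_p\le h_1$. Moreover $\Delta_p\le\sqrt{\ell^2+h_0^2}\le\sqrt5\,\ell$ there, because the distance to the top side is a convex function that obeys this bound at the three corners. Hence $\Delta_p^2\le\sqrt5\,\ell h_1<5\cdot\ell h_1/2$.
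\end{proof}

\paragraph{The recursion}
A \emph{gate} is a path of one or two axis-parallel segments that has its ends on $\bd P$ and is otherwise interior to $P$. It cuts $P$ into two simple polygons. Such a polygon is a \emph{pocket} if the gate is straight, or if its angle at the bend of the gate is $\pi/2$. The rest of the boundary of a pocket is its \emph{chain}. The vertices of $P$ in the relative interior of the chain are the \emph{inner vertices}. A pocket without inner vertices is a right triangle with its hypotenuse on $\bd P$, and hence a tile.

We begin by cutting $P$ into two pockets with a straight gate. A \emph{round} takes a pocket $Q$ that has inner vertices and divides it into $O(1)$ tiles and $O(1)$ pockets, each with fewer inner vertices than $Q$. A point of the chain is a \emph{splitting point} if it is an inner vertex or lies between two inner vertices. A round is complete once a tile or a cut touches a splitting point, since every remaining chain then lies on one side of that point. All other points of the chain lie on its first edge $f$ or its last edge $g$.

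We use three observations throughout. First, a polygon whose boundary lies in $Q$ is contained in $Q$. Second, we often slide an axis-parallel segment sideways, each end following either an edge of the chain or a segment inside $P$. Since no edge is axis-parallel, $\bd P$ cannot enter the swept area before the segment contains an inner vertex. Third, the gate, the tiles and the cuts will always have a union that is connected within the interior of $P$. As $P$ is simple, each remaining component of $Q$ is then cut off by a single path. To see that the components are pockets, it suffices to inspect the paths bounding the removed part, broken at the $O(1)$ points where they touch $\bd P$.

\begin{lemma}\label{lem:straight}
A round can be carried out on any pocket with a straight gate.
\end{lemma}
\begin{proof}
Let the gate run from $A=(0,0)$ to $B=(\ell,0)$, with $Q$ locally above it, and let $f$ be the edge at $A$. Shoot a ray upward from the midpoint of the gate. If it ends at a splitting point, cut along it. Otherwise we may assume by symmetry that it ends on $f$. Slide it to the right, below $f$. If it meets an inner vertex before reaching $B$, cut vertically from the gate to that vertex. If not, $Q$ contains the wall triangle $ABC$, where $C$ is the point of $f$ above $B$. If $BC$ contains an inner vertex, remove this triangle. Each of these actions completes the round.

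In the remaining case $BC$ is the gate of a pocket $Q'$ with the same inner vertices as $Q$. Apply the same procedure to $Q'$. If it completes a round, remove $ABC$ as well. Otherwise, since the horizontal ray cannot reach the part of $f$ above $C$, we find a right triangle $BCD\subseteq Q'$ with $D\in g$ and $CD$ horizontal.

Now slide $CD$ upward between $f$ and $g$ until it contains an inner vertex. Let $C'D'$ be its final position, which may be a single point. Remove the triangles $ABC'$ and $BD'C'$. Since $C'$ is above $B$ and not to its left, the angle of the first triangle at $B$ and the angle of the second at $C'$ are at least $\pi/2$. The opposite sides lie on $f$ and $g$, so both are wall triangles. (The second is omitted if $C'=D'$.) The remaining pockets have straight gates on $C'D'$, and the round is complete.
\end{proof}

\begin{lemma}\label{lem:bent}
A round can be carried out on any pocket that has a bent gate and an inner vertex.
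\end{lemma}
\begin{proof}
Let the two arms of the gate join the origin to $A=(a,0)$ and $B=(0,b)$, where $a,b>0$. Let $f$ be the edge at $B$, and $g$ the edge at $A$.

\smallskip
\emph{Case (i): for some $x\in(0,a]$, the segment from the origin to $(x,0)$ and the part of $f$ above it bound a wide trapezoid in $Q$, or the same holds for the vertical arm and $g$.}
Assume the former. Slide the right side of the trapezoid to the right until it contains an inner vertex or reaches $A$. The trapezoid stays wide, because its width grows and the minimum of its two heights does not. Remove it. What remains is cut off by its right side and the rest of the horizontal arm. If the right side contains an inner vertex, the round is complete. Otherwise one pocket with a straight gate remains, and we apply Lemma~\ref{lem:straight}.

\smallskip
If Case (i) does not apply, assume $b\le a$. Let $s\le b$ be the smallest number for which the square $[0,s]^2$ meets $\bd P$, and let $X=(s,s)$. The square lies in $Q$. Shoot a ray from $X$, upward if the closed top side of the square touches $\bd P$, and to the right otherwise. Let $Y$ be its first point on $\bd P$; possibly $Y=X$.

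\smallskip
\emph{Case (ii): the square contains an inner vertex, or $Y$ is a splitting point.}
Remove the square and cut along $XY$. If the ray is vertical, the remainder is cut off by the paths $B,(0,s),X,Y$ and $Y,(s,0),A$. The first path is broken at a point of the top side, so each part has at most one bend, and all components are pockets. The horizontal case is symmetric. The round is complete.

\smallskip
\emph{Case (iii): neither of the above.}
The square can touch $\bd P$ only at $A$, $B$, or $X$, and if it contains $A$ then it also contains $B$. So the ray is vertical, and $Y=X$ or $s=b$. If $Y$ were on $f$, then $Q$ would contain a trapezoid below $f$ whose width and one of whose heights equal $s$, and Case (i) would apply. It would also apply, for the vertical arm, if $Y=X\in g$. Hence $s=b$, and $Y$ lies on $g$ strictly above $X$. In particular, in Case (iii) one arm is strictly longer than the other, and the edge at its end makes an acute angle with it.

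Slide $XY$ to the left, between $XB$ and $g$, until it contains an inner vertex or has abscissa $b/2$. Suppose that it contains an inner vertex at abscissa $x\ge b/2$, and let $Z\in g$ be its upper end. Remove the rectangle $[0,x]\times[0,b]$, which touches $\bd P$ at $B$, and the wall triangle with corners $(x,0)$, $A$, $Z$. The remainder is cut off by the path $B,(x,b),Z$, and the round is complete.

Otherwise remove the square and the wall triangle with corners $(b,0)$, $A$, $Y$. This leaves one pocket $Q'$, with gate $B,X,Y$. If $|XY|\le b$, then the area just swept is a wide trapezoid of width $b/2$, so $Q'$ is in Case (i). If $|XY|>b$, then $XY$ is the longer arm of $Q'$ and $g$ makes an obtuse angle with it, so $Q'$ is not in Case (iii). Either way, Case (i) or (ii) applied to $Q'$ completes the round.
\end{proof}

\begin{theorem}\label{thm:tri}
A simple polygon with $n$ vertices can be decomposed in $O(n\log n)$ time into $O(n)$ triangles, with T-junctions allowed, that have the $(1/5)$-distance property.
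\end{theorem}
\begin{proof}
Consider the pockets on which a round starts. Their sets of inner vertices are nonempty and distinct, and any two are nested or disjoint. So there are fewer than $2n$ rounds, and hence $O(n)$ tiles. Lemma~\ref{lem:tiles} gives the triangles.

A round needs $O(1)$ operations of three kinds, each of which takes $O(\log n)$ time after $O(n\log n)$ preprocessing. An axis-parallel ray shot is a point location in the vertical or horizontal decomposition of $P$. The largest axis-parallel square in $P$ with a prescribed corner is found by point location in a medial axis, as shown in~\cite[Section~2.2]{source}. Finally, consider a vertical segment that slides with one end on an edge $e$. A vertex that stops it is an endpoint of $e$, or defines a segment of the vertical decomposition that ends on $e$. For each edge, store these vertices in order of abscissa in a balanced tree, with the minimum and maximum ordinate of each subtree. The trees have total size $O(n)$. If the other end of the sliding segment follows a horizontal line, we search for the next vertex on the same side of that line as $e$. If it follows another edge, we take the next vertex. Horizontal segments are treated in the same way.
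\end{proof}

\subsection{Conforming quadrilaterals}

Now $P$ may have holes. Conforming quadrilateral meshes of linear size with angle bounds are known~\cite{be,bishop}, but we are not aware of a proof of the distance property for them. We first mesh the plane around the vertex set $V$ of $P$, ignoring the edges. This step combines nested nets, as in~\cite{hm}, with the compression of clusters used for quadtree meshes~\cite{beg}. We then clip to $P$ and merge the pieces along corridors, which play the role of Bishop's thin parts~\cite{bishop}. A last step removes the T-junctions.

\paragraph{Cells around the vertices}
In this paragraph distances are in the $L_\infty$ metric. Scale $V$ to diameter at most~$1$, and let $\delta_j=2^{-j}$. Let $N_0$ consist of one vertex. For $j\ge1$, let $N_j\supseteq N_{j-1}$ be a maximal subset of $V$ with pairwise distances greater than $\delta_j$. Every vertex is within $\delta_j$ of $N_j$.

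For $v\in N_j$, let $B_j(v)$ be the $11\times11$ block of squares of the grid $\delta_j\mathbb Z^2$ centered on a square containing $v$. It contains all points within $5\delta_j$ of $v$, and only points within $6\delta_j$. Let $U_j$ be the union of these blocks. It contains all points within $4\delta_j$ of $V$, so $P\subseteq U_0$ and $U_{j+1}\subseteq U_j$. \emph{Layer $j$} is the closure of $U_j\setminus U_{j+1}$, divided into grid squares of side $\delta_{j+1}$. Its points have distance between $2\delta_j$ and $6\delta_j$ from $V$. Hence only consecutive layers can touch. The layers cover $U_0\setminus V$.

Call a pair $(v,j)$ with $v\in N_j$ \emph{isolated} if no other point of $N_{j+1}$ is within $16\delta_j$ of $v$. In that case $B_j(v)$ is disjoint from the blocks of all other points at levels $j$ and $j+1$, and layer $j$ meets it in the ring between $B_j(v)$ and $B_{j+1}(v)$. Also, every vertex is either within $\delta_{j+1}$ of $v$ or farther than $15\delta_j$ from it.

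For each $v$ and each maximal run $j,\dots,k-1$ of levels at which $v$ is isolated, erase the squares between $B_j(v)$ and $B_k(v)$. Join corresponding corners of these two blocks to form four trapezoids. The last run of $v$ is infinite. There we put $B_\infty(v)=\{v\}$ and $\delta_\infty=0$, and the trapezoids become triangles. The trapezoids and the surviving squares are the \emph{cells}.

\begin{lemma}\label{lem:cells}
There are $O(n)$ cells. Each cell $R$ is convex, has angles bounded away from zero and area $\Omega(\diam(R)^2)$, has no vertex of $P$ in its interior, and lies within distance $O(\diam(R))$ of $V$. Only $O(1)$ cell corners lie on $\bd R$.
\end{lemma}
\begin{proof}
If $(v,j)$ is not isolated, some other point $v'\in N_{j+1}$ is within $16\delta_j$ of $v$. For $j\ge4$ the two cannot both belong to $N_{j-4}$. So for every $j$, one of them first appears at a level between $j-3$ and $j+1$. Charge $(v,j)$ to that point. A point is charged from at most five levels, and by $O(1)$ pairs at each level because $N_j$ is $\delta_j$-separated. Thus $O(n)$ pairs are not isolated. Each accounts for $O(1)$ surviving squares, and each finite run is followed by such a pair. This bounds the number of cells.

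A trapezoid of the run $j,\dots,k-1$ lies in a square of side $11\delta_j$, has a side of that square as its base, and has height at least $5\delta_j-6\delta_k\ge2\delta_j$. This gives the claims on shape and position, which are clear for squares. Every cell corner outside $V$ is a corner of an original square, and the original squares touching layer $j$ have side at least $\delta_{j+2}$. So there are $O(1)$ corners on each square and on each of the two bases of a trapezoid. There are none inside its other two sides.
\end{proof}

\paragraph{Clipping and merging}
A \emph{piece} is the closure of a component of the intersection of the interior of a cell with the interior of $P$. Since edges of $P$ cross cells completely, pieces are convex.

\begin{lemma}\label{lem:pieces}
Every piece $C$ has sides on at most five edges of $P$, and $\area(C)=\Omega(\Delta_p^2)$ for all $p\in C$.
\end{lemma}
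\begin{proof}
Let $R$ be the cell of $C$. The piece contains the intersection of $R$ with the open disk of radius $\Delta_p$ about $p$. So it contains the copy of $R$ scaled about $p$ by the factor $\min(1,\Delta_p/\diam(R))$. By Lemma~\ref{lem:cells}, $\Delta_p=O(\diam(R))$ and this copy has area $\Omega(\Delta_p^2)$.

If $R$ is a square of layer $j$, let $D$ be the concentric disk of radius $\delta_j$, and let $D'$ be empty. If $R$ comes from a run $j,\dots,k-1$ of $v$, let $D$ and $D'$ be the disks of radii $15\delta_j$ and $2\delta_k$ about $v$. In both cases $R$ lies in $D$ scaled by $3/5$ about its center, and the interior of $R$ avoids $D'$. All vertices in $D$ lie in $D'$: for a square there are none, and for a trapezoid this follows from the isolation of $v$ at the levels $j,\dots,k-1$ in turn.

An edge that bounds $C$ thus has at least one endpoint outside $D$. Those with both endpoints outside form disjoint chords of $D$ that all touch $C$. On their sides away from $C$ they cut off disjoint arcs, each of angle at least $2\arccos(3/5)>\pi/2$, so there are at most three of them. Those with an endpoint in $D'$ divide $D\setminus D'$ into sectors. The interior of $C$ lies in one sector, so there are at most two of them.
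\end{proof}

There may be quadratically many pieces, but most of them can be merged.

\begin{lemma}\label{lem:merge}
For an absolute constant $\alpha'>0$, the polygon $P$ has a decomposition into $O(n)$ convex regions with the $\alpha'$-distance property such that each region has $O(1)$ region corners on its boundary, T-junctions included.
\end{lemma}
\begin{proof}
Call the vertices of $P$ and the cell corners in $P$ \emph{special}. There are $O(n)$ special points, each in $O(1)$ pieces. Every other corner of a piece is a \emph{crossing} of an edge of $P$ with a side of a cell. Exactly two pieces meet at a crossing. It is a corner of both, and their angles there sum to $\pi$. Let $k_C$ be the number of special points and crossings on $\bd C$. By Lemmas~\ref{lem:cells} and~\ref{lem:pieces}, $3\le k_C=O(1)$.

Sum the interior angle minus $\pi/2$ over these points of all pieces. A piece contributes $(k_C-4)\pi/2$. Counted by points, a crossing contributes $0$ and a special point at most $2\pi$. Hence $\sum_C(k_C-4)=O(n)$. Only $O(n)$ pieces contain a special point, and each adds at least $-1$ to this sum. In any other piece, the sides alternate between $\bd P$ and the interior of $P$, so $k_C$ is even and at least $4$. It follows that all but $O(n)$ pieces are \emph{links}, by which we mean quadrilaterals without special points.

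A link has two opposite sides on edges $e$ and $e'$ of $P$, and shares each of its other sides with exactly one piece. If that piece is a link, it lies between the same two edges. A sequence of adjacent links advances along $e$, so it cannot close up. Merge each maximal sequence. The union is a quadrilateral with all angles below $\pi$, and so is convex. The crossings between its links lie on no other region and disappear. Each sequence ends at a side of a piece that is not a link, so there are $O(n)$ sequences. Merging only increases areas, and Lemma~\ref{lem:pieces} gives the distance property.
\end{proof}

\paragraph{Removing the T-junctions}
The corners on the boundary of a region may be arbitrarily close together. This does no harm, because a quadrilateral with one short side can still be large.

\begin{lemma}\label{lem:ring}
Let $C$ be a convex polygon with $k$ marked boundary points, including all its corners. Then $C$ has a conforming mesh of $k$ triangles and $k$ strictly convex quadrilaterals, each of area $\Omega(\area(C)/k)$, whose boundary vertices are exactly the marked points.
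\end{lemma}
\begin{proof}
By (J), after an affine map $C$ contains the unit disk about the origin and lies in the concentric disk of radius $2$. Let the marked points $v_1,\dots,v_k$ have polar angles $0\le\theta_1<\dots<\theta_k<2\pi$, and put $v_{k+1}=v_1$ and $\theta_{k+1}=\theta_1+2\pi$. The line $v_iv_{i+1}$ misses the open unit disk, so $\theta_{i+1}-\theta_i\le2\pi/3$. Let $u_i$ be the point at distance $1/4$ from the origin with polar angle
\[
\varphi_i=\frac{35}{36}\,\theta_i+\frac1{36}\cdot\frac{2\pi i}{k}.
\]
Then $u_{k+1}=u_1$, $|\varphi_i-\theta_i|\le\pi/18$, and $\pi/(18k)\le\varphi_{i+1}-\varphi_i\le2\pi/3$. Our elements are the triangles $0u_iu_{i+1}$, which have area $\Omega(1/k)$, and the quadrilaterals $v_iv_{i+1}u_{i+1}u_i$.

The directions of $v_i$ and $v_{i+1}$ differ by at most $\pi/3+\pi/18=7\pi/18$ from the outer normal of $u_iu_{i+1}$. So both points lie beyond that line, at distance at least $\cos(7\pi/18)-1/4>1/12$ from it. Also, $u_i$ and $u_{i+1}$ lie strictly on the inner side of the line $v_iv_{i+1}$. Thus the quadrilateral turns left at all four corners and is strictly convex. Its area is at least $|u_iu_{i+1}|/24=\Omega(1/k)$, while $\area(C)\le4\pi$. All elements are positively oriented and their boundaries sum to $\bd C$, so they tile $C$.
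\end{proof}

\begin{theorem}\label{thm:quad}
There is an absolute constant $\alpha>0$ such that every polygon with $n$ vertices, possibly with holes, has a conforming mesh of $O(n)$ strictly convex quadrilaterals with the $\alpha$-distance property.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:ring} to each region of Lemma~\ref{lem:merge}, marking all region corners on its boundary. The result is a conforming mesh of $O(n)$ triangles and quadrilaterals, each with a constant fraction of the area of its region. In every element, join the midpoints of the sides to the average of the corners. A triangle splits into three convex quadrilaterals of equal area. A quadrilateral is cut by two straight segments into four convex quadrilaterals. Each of these contains a quarter of the parallelogram spanned by the midpoints, and so has at least $1/8$ of the area. Every edge is bisected from both sides, so the mesh remains conforming.
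\end{proof}

\section{Conclusions}

The time needed to locate a point is governed by the largest empty ellipse centered at that point. We attained the corresponding bound for every query in every planar subdivision with linear space, and showed that a linear decision tree can improve on it substantially only for a small fraction of the queries. The constants in our upper bound are large, and it would be interesting to determine the best factor in front of $\log(1/w_p)$.

For decompositions, the lower bound of Aronov et al.\ for conforming triangulations disappears as soon as one allows either T-junctions or quadrilaterals. Our triangulation algorithm needs the polygon to be simple, and we have not tried to compute the quadrilateral mesh in near-linear time. The question from~\cite{source} about distance-sensitive decompositions in three dimensions remains open, although Theorem~\ref{thm:filter} shows that distance-sensitive point location does not depend on its answer.

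\begin{thebibliography}{99}
\small
\bibitem{abc} P.~Afshani, J.~Barbay, and T.~M. Chan. Instance-optimal geometric algorithms. \emph{J. ACM} 64(1), 2017.
\bibitem{source} B.~Aronov, M.~de Berg, D.~Eppstein, M.~Roeloffzen, and B.~Speckmann. Distance-sensitive planar point location. arXiv:1602.00767, 2016.
\bibitem{afm} S.~Arya, G.~D. da Fonseca, and D.~M. Mount. Optimal approximate polytope membership. In \emph{Proc. SODA}, 2017.
\bibitem{amm} S.~Arya, T.~Malamatos, and D.~M. Mount. A simple entropy-based algorithm for planar point location. \emph{ACM Trans. Algorithms} 3(2), 2007.
\bibitem{be} M.~Bern and D.~Eppstein. Quadrilateral meshing by circle packing. \emph{Internat. J. Comput. Geom. Appl.} 10, 2000.
\bibitem{beg} M.~Bern, D.~Eppstein, and J.~Gilbert. Provably good mesh generation. \emph{J. Comput. System Sci.} 48, 1994.
\bibitem{bishop} C.~J. Bishop. Optimal angle bounds for quadrilateral meshes. \emph{Discrete Comput. Geom.} 44, 2010.
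\bibitem{odds} P.~Bose, L.~Devroye, K.~Dou\"{\i}eb, V.~Dujmovi\'c, J.~King, and P.~Morin. Odds-on trees. arXiv:1002.1092, 2010.
\bibitem{chazelle} B.~Chazelle. Triangulating a simple polygon in linear time. \emph{Discrete Comput. Geom.} 6, 1991.
\bibitem{chenglau} S.-W. Cheng and M.-K. Lau. Adaptive planar point location. arXiv:1810.00715, 2018.
\bibitem{collette} S.~Collette, V.~Dujmovi\'c, J.~Iacono, S.~Langerman, and P.~Morin. Entropy, triangulation, and point location in planar subdivisions. \emph{ACM Trans. Algorithms} 8(3), 2012.
\bibitem{cover} T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}, 2nd edition, Chapter~5. Wiley, 2006.
\bibitem{dl} D.~Dobkin and R.~J. Lipton. Multidimensional searching problems. \emph{SIAM J. Comput.} 5, 1976.
\bibitem{hm} S.~Har-Peled and M.~Mendel. Fast construction of nets in low-dimensional metrics and their applications. \emph{SIAM J. Comput.} 35, 2006.
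\bibitem{hw} D.~Haussler and E.~Welzl. $\eps$-nets and simplex range queries. \emph{Discrete Comput. Geom.} 2, 1987.
\bibitem{hs} J.~Hershberger and S.~Suri. A pedestrian approach to ray shooting: shoot a ray, take a walk. \emph{J. Algorithms} 18, 1995.
\bibitem{workingset} J.~Iacono. Alternatives to splay trees with $O(\log n)$ worst-case access times. In \emph{Proc. SODA}, 2001.
\bibitem{iacono} J.~Iacono. Expected asymptotically optimal planar point location. \emph{Comput. Geom.} 29, 2004.
\bibitem{john} F.~John. Extremum problems with inequalities as subsidiary conditions. In \emph{Studies and Essays Presented to R.~Courant}, 1948.
\bibitem{kirk} D.~Kirkpatrick. Optimal search in planar subdivisions. \emph{SIAM J. Comput.} 12, 1983.
\bibitem{mat} J.~Matou\v{s}ek. Efficient partition trees. \emph{Discrete Comput. Geom.} 8, 1992.
\bibitem{yy} A.~C. Yao and F.~F. Yao. A general approach to $d$-dimensional geometric queries. In \emph{Proc. STOC}, 1985.
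\end{thebibliography}

\end{document}
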